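\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\hypersetup{urlcolor=blue, citecolor=red}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tL}{\widetilde{\Lambda}}

\title[Flat geodesics and ergodicity]
{On flat geodesics and ergodicity for surfaces without focal points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this article we give a short proof of a theorem of Wu, Liu and Wang. Let $M$ be a closed connected $C^\infty$ Riemannian surface of genus at least $2$ without focal points, whose negatively curved part has finitely many components. The theorem says that every geodesic along which the curvature vanishes is closed, and that the geodesic flow is ergodic for the Liouville measure. The new step is to show that each component of the complement of these geodesics has finite intrinsic diameter.
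\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $(M,g)$ is a closed connected $C^\infty$ Riemannian surface of genus at least $2$, with Gaussian curvature $K$. We write $SM$ for the unit tangent bundle, $\gamma_v$ for the geodesic with initial vector $v$, $g^t$ for the geodesic flow, and $\nu$ for the Liouville probability measure. Ergodicity always refers to $\nu$.

When $K<0$, the flow is ergodic by a theorem of Hopf \cite{Ho}. Once $K$ may vanish, the difficulty lies in the compact invariant set
\[
\Lambda:=\{v\in SM: K(\gamma_v(t))=0 \text{ for all } t\in\R\}.
\]
The geodesics $\gamma_v$ with $v\in\Lambda$, and their lifts to the universal cover $\tM$, are called \emph{flat}. Burns asked whether a flat geodesic can fail to be closed \cite[Question 6.2.1]{BM}. The following form of the problem is attributed to Katok in \cite{RRW}.

\begin{conjecture}[Cf. \cite{RH,Wu}]\label{conj}
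If $K\le 0$, then the flat geodesics are closed and fall into finitely many homotopy classes.
\end{conjecture}

Wu \cite{Wu} proved this when $\{K<0\}$ has finitely many components; according to \cite{RRW}, Brin, Burago and Ivanov also had an unpublished proof. Wu, Liu and Wang \cite{WLW} repaired a step of \cite{Wu} by an argument of Burns, and extended the result to the following class of surfaces, on which $K$ may change sign.

\begin{definition}
The surface has \emph{no focal points} if $\frac{d}{dt}\|J(t)\|^2>0$ for all $t>0$ and every nonzero Jacobi field $J$ with $J(0)=0$.
\end{definition}

\emph{We assume from now on that $M$ has no focal points.} Our purpose is to give a simpler proof of the main theorem of \cite{WLW}, stated below as Theorem \ref{main}. As in \cite{WLW}, ergodicity will come from Pesin's theorem on the \emph{regular set} $\Delta\subset SM$, where the stable Lyapunov exponent is negative and the unstable one is positive (see Section \ref{s:prelim}).

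\begin{theorem}[Pesin \cite{Pe}; cf. Theorem 12.2.12 in \cite{BP}]\label{pesin}
The set $\Delta$ has positive measure, and the restriction of $g^t$ to $\Delta$ is ergodic.
\end{theorem}

The link between $\Delta$ and $\Lambda$ is the next statement, which we reprove in a few lines by a standard averaging argument.

\begin{proposition}[Cf. Theorem 1.4 in \cite{WLW}]\label{regular}
Almost every vector outside $\Delta$ belongs to $\Lambda$.
\end{proposition}

Our approach is to study the complement of the flat geodesics. Let $F\subset M$ be their union, a compact set. The following theorem is the new step. It needs no hypothesis on $\{K<0\}$.

\begin{theorem}\label{diameter}
Every component $V$ of $M\setminus F$ has finite diameter for the metric $d_V$ given by lengths of paths in $V$.
\end{theorem}

A \emph{flat cusp} is a pair of flat geodesics $\alpha,\beta$ in $\tM$, with different images, such that $d(\beta(t),\alpha)\to0$ as $t\to+\infty$. We prove two results about cusps. The first follows quickly from Theorem \ref{diameter}, and the second is a compactness argument.

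\begin{theorem}\label{A}
If $\{K<0\}$ meets only finitely many components of $M\setminus F$, then there is no flat cusp.
\end{theorem}

\begin{theorem}\label{B}
If there is no flat cusp, then every flat geodesic of $M$ is closed. Moreover, the flat geodesics make up finitely many flat strips, possibly of width zero, and $\nu(\Lambda)=0$.
\end{theorem}

Together they give the main theorem, including the finiteness statement.

\begin{theorem}[Cf. Theorems 1.9 and 1.7 in \cite{WLW}]\label{main}
Suppose that $\{p\in M:K(p)<0\}$ has finitely many connected components. Then every flat geodesic is closed, the flat geodesics make up finitely many flat strips and isolated closed geodesics, and the geodesic flow is ergodic.
\end{theorem}

F.~Rodriguez Hertz, J.~Rodriguez Hertz and Wu \cite{RRW} have recently proved that $\nu(\Lambda)=0$ whenever $K\le0$, using Fourier analysis on $SM$ and heat regularization. They announce further work with Pesin on surfaces without focal points. Their theorem needs no finiteness hypothesis, but it does not show that flat geodesics are closed, and they list Conjecture \ref{conj} as open for smooth metrics.

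Several of our ideas have earlier sources.
\begin{itemize}
\item The plan of producing a flat cusp and then keeping negative curvature out of its tip is that of \cite{Wu,WLW}. So is the limit taken at the first time two nearby geodesics separate.
\item The principle that quadratic vanishing of $K$ forces infinite area is due to Ruggiero \cite{Ru}; see also the problem on periodic asymptotes in \cite{Pet}. It is played against the finite area of $M$ in \cite[Section 10]{Sch} and \cite[Lemma 4.13]{WLW}.
\item Arguing with a flat strip of greatest width goes back to Cao and Xavier \cite{CX}; see Coud\`ene and Schapira \cite[Section 3]{CS}.
\end{itemize}

Two changes shorten the proof. First, we estimate area along a minimizing ray of $V$, whose thin neighborhood in $V$ is automatically embedded. This replaces the study in \cite{WLW} of self-intersections, of flat geodesics accumulating on closed ones, and of the ideal boundary. The estimate itself is one differential inequality, with no model surface. Second, we maximize width among the \emph{non-isolated} strips, allowing width zero. One argument then does the work of three in \cite{WLW}: the closing of flat strips, the construction of a cusp, and the finite decomposition of $\Lambda$. We use no result of \cite{Wu,WLW,RRW,Ru,CX}. Apart from Theorem \ref{pesin}, we quote only the classical facts recalled in Section \ref{s:prelim}.

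Section \ref{s:regular} contains the proof of Proposition \ref{regular}. In Section \ref{s:flat} we describe maximal strips and prove Theorem \ref{diameter}. Theorems \ref{A}, \ref{B} and \ref{main} follow in Section \ref{s:main}.

\section{Preliminaries on surfaces without focal points}\label{s:prelim}

\subsection{Jacobi fields and Lyapunov exponents}

For $v\in SM$, consider the solution of $j''+K(\gamma_v(t))j=0$ with $j(0)=1$ and $j(T)=0$. Its limits as $T\to+\infty$ and $T\to-\infty$ are the stable and unstable solutions $j^s_v$ and $j^u_v$.

\begin{proposition}[Cf. \cite{Eb} and Proposition 12.1.1 in \cite{BP}]
These limits exist and are positive. There are continuous functions $k^s\le0\le k^u$ on $SM$ such that $(\log j^\sigma_v)'(t)=k^\sigma(g^tv)$ for $\sigma=s,u$.
\end{proposition}

The Jacobi equation therefore becomes the Riccati equation
\begin{equation}\label{e:riccati}
\frac{d}{dt}k^\sigma(g^tv)+k^\sigma(g^tv)^2+K(\gamma_v(t))=0 .
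\end{equation}
Since $k^\sigma$ is bounded, the stable and unstable Lyapunov exponents are
\begin{equation}\label{e:exponent}
\chi^\sigma(v)=\limsup_{T\to+\infty}\frac1T\log j_v^\sigma(T)
=\limsup_{T\to+\infty}\frac1T\int_0^Tk^\sigma(g^tv)\,dt .
\end{equation}
The regular set is $\Delta:=\{\chi^s<0<\chi^u\}$.

\subsection{The universal cover}

Let $\Gamma$ be the deck group of $\tM\to M$. Geodesics are complete and have unit speed, and we call two of them distinct if their images differ. In the absence of focal points, any two points of $\tM$ are joined by a unique geodesic segment, which is minimizing, and each function $d(q,\cdot)^2$ is strictly convex (cf. \cite{OS}). Hence distinct geodesics of $\tM$ meet at most once, crossing transversally if they do, and there is exactly one perpendicular from a given point to a given geodesic.

A geodesic $\alpha$ of $\tM$ with unit normal field $n$ thus defines global \emph{Fermi coordinates} $(x,y)\mapsto\exp_{\alpha(x)}(y\,n(x))$. In them $|y|$ is the distance to $\alpha$, and the metric is $G^2dx^2+dy^2$, where
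\begin{equation}\label{e:fermi}
G_{yy}+KG=0,\qquad G(x,0)=1,\qquad G_y(x,0)=0 .
\end{equation}
Here $G>0$, because a zero of $G$ would give focal points. The vertical lines $x=\mathrm{const}$ are geodesics, so $x$ is strictly monotone along every other geodesic.

\begin{lemma}\label{second}
Let $\alpha,\rho$ be geodesics of $\tM$, let $y(t)=d(\rho(t),\alpha)$, and let $\kappa\ge0$. If $y(t)>0$ and $K\ge-\kappa$ on the perpendicular from $\rho(t)$ to $\alpha$, then $y''(t)\le\kappa\,y(t)$.
\end{lemma}

\begin{proof}
Take Fermi coordinates along $\alpha$ with $\rho(t)$ on the positive side. The function $u=G_y/G$ vanishes on $\alpha$ and satisfies $u_y=-K-u^2\le\kappa$ on the perpendicular. So $u\le\kappa y$ at $\rho(t)$. The geodesic equation gives
\[
y''=GG_y\,(x')^2=u\,\bigl(1-(y')^2\bigr)\le\kappa y. \qedhere
\]
\end{proof}

We also need the classical flat strip theorem.

\begin{lemma}[Green \cite{Gr}, O'Sullivan \cite{OS}]\label{flatstrip}
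If $\alpha,\beta$ are distinct geodesics of $\tM$ and $d(\beta(t),\alpha)$ is bounded on $\R$, then they bound a totally geodesic isometric copy of a Euclidean strip $\R\times[0,c]$.
\end{lemma}

The hypothesis is often stated as a bound on $d(\beta(t),\alpha(t))$. Up to reversing $\alpha$ this is the same, since the triangle inequality gives $x(\beta(t))=\pm t+O(1)$.

\section{The regular set}\label{s:regular}

\begin{proof}[Proof of Proposition \ref{regular}]
The complement of $\Delta$ is the union of the two invariant sets $Z^\sigma=\{\chi^\sigma=0\}$, $\sigma=s,u$. By \eqref{e:exponent} and the Birkhoff ergodic theorem,
\[
\int_{Z^\sigma}k^\sigma\,d\nu=\int_{Z^\sigma}\chi^\sigma\,d\nu=0 .
\]
As $k^\sigma$ does not change sign, it vanishes almost everywhere on $Z^\sigma$. By invariance, for almost every $v\in Z^\sigma$ we have $k^\sigma(g^tv)=0$ for all rational $t$, and hence for all $t$. Then $v\in\Lambda$ by \eqref{e:riccati}.
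\end{proof}

\section{Flat geodesics}\label{s:flat}

Let $\tL\subset S\tM$ and $\tF\subset\tM$ be the preimages of $\Lambda$ and $F$.

\subsection{Maximal strips}

Fix an orientation of $\tM$, so that the Fermi coordinates along $\gamma_v$ depend continuously on $v$. For $v\in\tL$, let $[a,b]$ be the largest interval containing $0$ such that $K$ vanishes on
\[
\Sigma(v):=\{a\le y\le b\}.
\]
We call $\Sigma(v)$ a \emph{maximal strip}, and the lines $y=a$ and $y=b$ its \emph{edges}. The \emph{width} $b-a$ may be zero. It is at most $2\operatorname{diam}M$, for a wider strip would project onto $M$ and force $K\equiv0$, against the Gauss--Bonnet theorem.

By \eqref{e:fermi}, $G=1$ and $G_y=0$ on $\Sigma(v)$. So the strip is Euclidean, and its horizontal lines are flat geodesics, all with the same maximal strip. Lemma \ref{flatstrip} and the maximality of $[a,b]$ give at once:

\begin{lemma}\label{maximal}
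A geodesic that stays within bounded distance of a maximal strip for all $t\in\R$ is one of its horizontal lines. \qed
\end{lemma}

\subsection{Rays that avoid two flat geodesics}

Such a ray cannot approach both geodesics faster than a multiple of $1/t$. Put $A=\max_M\|\nabla^2K\|$ and $c=\sqrt{2A}$.

\begin{lemma}\label{slow}
Let $\alpha,\beta$ be distinct flat geodesics of $\tM$, and let $\rho:[0,\infty)\to\tM$ be a geodesic ray that meets neither. Then $h(t):=d(\rho(t),\alpha)+d(\rho(t),\beta)$ satisfies
\[
\frac1{h(t)}\le\frac1{h(0)}+ct\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Fix $t$ and write $h=h(t)$. Let $q$ be the point of $\beta$ nearest to $\rho(t)$, and $p$ the point of $\alpha$ nearest to $q$. Then $d(p,q)\le h$. We claim that
\[
\|\nabla K(p)\|\le Ah .
\]
The derivative of $K$ along $\alpha$ is zero. If $p=q$, so is its derivative along $\beta$, which is transverse to $\alpha$. If $p\ne q$, then $K$ vanishes at both ends of the segment $[p,q]$, which is normal to $\alpha$. By Rolle's theorem the derivative of $K$ along this segment has a zero, so at $p$ it is at most $Ah$ in absolute value. This proves the claim.

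The perpendiculars from $\rho(t)$ to $\alpha$ and to $\beta$ form a path of length $h$ ending at $q$. So they lie within distance $2h$ of $p$, and on them Taylor's formula gives
\[
|K|\le Ah\cdot2h+\tfrac12A(2h)^2=2c^2h^2 .
\]
Applying Lemma \ref{second} to $\alpha$ and to $\beta$ and adding, we obtain $h''\le2c^2h^3$ on $[0,\infty)$.

Now $f:=h'+ch^2$ satisfies $f'\le2chf$. If $f(t_0)<0$ for some $t_0$, then for all $t\ge t_0$
\[
h'(t)\le f(t)\le f(t_0)\exp\Bigl(2c\int_{t_0}^th\Bigr)\le f(t_0)<0,
\]
which is impossible because $h>0$. Hence $f\ge0$, that is, $(1/h)'\le c$.
\end{proof}

\begin{remark}
When $K\le0$, each zero of $K$ is a maximum, so $K$ vanishes to second order along a single flat geodesic. This reasoning is not available when $K$ changes sign. The second geodesic in Lemma \ref{slow} supplies the bound on $\nabla K$.
\end{remark}

\subsection{The complement of the flat geodesics}

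\begin{proof}[Proof of Theorem \ref{diameter}]
Suppose that $(V,d_V)$ is unbounded. We shall embed a region of infinite area in $M$. Fix $p\in V$ and a lift $\tilde p\in\tM$.

\emph{A minimizing ray.} A path in $V$ from $p$ to a point $q$ lifts to a path from $\tilde p$ to some lift $\tilde q$. The points $\tilde p,\tilde q$ lie on the same side of every flat geodesic. So the segment $[\tilde p,\tilde q]$ misses $\tF$, and it is no longer than the path. Since the lifts of $q$ form a closed discrete set, $d_V(p,q)$ is realized by the projection of such a segment.

Take points $q_n\in V$ with $d_V(p,q_n)\to\infty$. A subsequence of the corresponding segments converges to a ray $\rho$ starting at $\tilde p\notin\tF$. If $\rho$ met a flat geodesic, it would cross it, and so would the nearby segments. Hence $\rho$ misses $\tF$. Its projection $\bar\rho$ lies in $V$, and by continuity of $d_V$,
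\begin{equation}\label{e:ray}
d_V(p,\bar\rho(t))=t\qquad\text{for all }t\ge0 .
\end{equation}

Use Fermi coordinates along the geodesic extending $\rho$. Choose $\epsilon>0$ so that $\epsilon<d(p,F)$, $4\epsilon$ is less than the injectivity radius of $M$, and $G\ge1/2$ for $|y|\le\epsilon$. The last condition can be met by \eqref{e:fermi}, as $K$ is bounded. Consider the open set
\[
E:=\{(x,y): x>0,\ |y|<\epsilon,\ \text{the segment from $(x,0)$ to $(x,y)$ misses }\tF\}.
\]

\emph{The set $E$ projects injectively to $M$.} Let $(x_1,y_1),(x_2,y_2)\in E$ have the same projection. Their two vertical segments project to a path in $V$ of length less than $2\epsilon$ from $\bar\rho(x_1)$ to $\bar\rho(x_2)$. By \eqref{e:ray}, $|x_1-x_2|<2\epsilon$. The two points are then less than $4\epsilon$ apart in $\tM$, so they coincide.

\emph{The set $E$ has infinite area.} Its vertical slice over $x>0$ is an interval around $\rho(x)$, of some length $w(x)$. If $w(x)<\epsilon$, the two ends of this interval lie on flat geodesics $\alpha$ and $\beta$. These are distinct, since a geodesic through both ends would pass through $\rho(x)$. In Lemma \ref{slow} we then have $h(x)\le w(x)$ and $h(0)\ge\epsilon$, so
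\[
w(x)\ge\frac1{\epsilon^{-1}+cx}.
\]
This also holds when $w(x)\ge\epsilon$. Therefore
\[
\operatorname{area}(M)\ge\operatorname{area}(E)\ge\frac12\int_0^\infty\frac{dx}{\epsilon^{-1}+cx}=\infty,
\]
a contradiction.
\end{proof}

\section{Proofs of the main theorems}\label{s:main}

\subsection{Proof of Theorem \ref{A}}

Suppose that $\alpha,\beta$ is a flat cusp. Let $V_1,\dots,V_m$ be the components of $M\setminus F$ that meet $\{K<0\}$, choose $p_i\in V_i$, and put $r=\min_id(p_i,F)>0$. By Theorem \ref{diameter}, some $L$ exceeds the intrinsic diameters of all the $V_i$. Lifting paths to $\tM$, we see that
\begin{itemize}
\item[$(*)$] every point of $\tM$ where $K<0$ is joined to a point at distance at least $r$ from $\tF$ by a path of length less than $L$ that misses $\tF$.
\end{itemize}

Write $\beta(t)=(x(t),y(t))$ in Fermi coordinates along $\alpha$. The two geodesics meet at most once. After shifting $t$ and choosing the signs of the coordinates, we may therefore assume that $0<y(t)<r$ for $t\ge0$ and that $x(t)$ increases. As $\beta$ is minimizing, $x(t)\to+\infty$. The open region
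\[
\Omega:=\{(x(t),s): t>0,\ 0<s<y(t)\}
\]
has its boundary in $\alpha\cup\beta\cup I$, where $I$ is the perpendicular from $\beta(0)$ to $\alpha$.

Every point of $\Omega$ is at distance less than $r$ from $\alpha$. So a path as in $(*)$ that starts in $\Omega$ must leave $\Omega$, and it can do so only through $I$. Hence $K\ge0$ at all points of $\Omega$ farther than $L$ from $I$. For large $t$, it follows that $K\ge0$ on the perpendicular from $\beta(t)$ to $\alpha$, and so $y''(t)\le0$ by Lemma \ref{second}. But a positive concave function on a half-line $[t_0,\infty)$ is nondecreasing, which contradicts $y(t)\to0$. \qed

\subsection{Proof of Theorem \ref{B}}

The theorem will follow from the fact that maximal strips are isolated from one another.

\begin{proposition}\label{isolated}
If there is no flat cusp, then $v\mapsto\Sigma(v)$ is locally constant on $\tL$.
\end{proposition}

\begin{proof}
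Let $X\subset\tL$ be the set of points at which this map is not locally constant. It is closed, and invariant under the flow and under $\Gamma$. Suppose that $X\neq\emptyset$, and let $W$ be the supremum of the widths of $\Sigma(v)$ for $v\in X$. Call a strip \emph{extremal} if it has width $W$ and equals $\Sigma(v)$ for some $v\in X$.

\emph{Limits of extremal strips.} Let $v_n\in X$ converge to $v$, and let the widths of $\Sigma(v_n)$ tend to $W$. Along a subsequence, the intervals $[a_n,b_n]$ defining these strips converge to an interval $[a,b]\ni0$ of length $W$. By continuity, $K$ vanishes on $\{a\le y\le b\}$ in the coordinates of $\gamma_v$. Since $v\in X$, the strip $\Sigma(v)$ cannot be wider than this. So $\Sigma(v)=\{a\le y\le b\}$ is extremal, and $\Sigma(v_n)\to\Sigma(v)$, in the sense that the distance functions to these strips converge locally uniformly.

As $X/\Gamma$ is compact, it follows that extremal strips exist, and that:
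\begin{itemize}
\item[$(**)$] if $\Sigma_n$ are extremal strips and $\beta_n$ are flat geodesics with $d(\beta_n(0),\Sigma_n)\le1$, then after moving each pair by an element of $\Gamma$, a subsequence of $(\beta_n,\Sigma_n)$ converges to a pair $(\beta,\Sigma)$ with $\beta$ flat and $\Sigma$ extremal.
\end{itemize}
Indeed, by flow invariance we can write $\Sigma_n=\Sigma(v_n)$ with $v_n\in X$ based within distance $W+1$ of $\beta_n(0)$.

\emph{Construction of a cusp.} Take $v\in X$ with $\Sigma(v)$ extremal, and $w_n\to v$ in $\tL$ with $\Sigma(w_n)\ne\Sigma(v)$. The functions $t\mapsto d(\gamma_{w_n}(t),\Sigma(v))$ tend to $0$ locally uniformly, but each is unbounded by Lemma \ref{maximal}. For large $n$, let $t_n$ be a time of least absolute value at which the $n$th function equals $1$. Then $|t_n|\to\infty$. Let $\beta_n$ be $\gamma_{w_n}$, reparametrized to start at $\gamma_{w_n}(t_n)$ and run towards $\gamma_{w_n}(0)$. Applying $(**)$ to the pairs $(\beta_n,\Sigma(v))$, we get a flat geodesic $\beta$ and an extremal strip $\Sigma$ with
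\[
d(\beta(0),\Sigma)=1,\qquad d(\beta(t),\Sigma)\le1\quad\text{for all }t\ge0 .
\]

Given any sequence $s_n\to+\infty$, apply $(**)$ to the pairs $(\beta(s_n+\cdot),\Sigma)$. The limit geodesic stays within distance $1$ of the limit strip for all $t\in\R$, so it lies in that strip by Lemma \ref{maximal}. Thus $d(\beta(s_n),\Sigma)\to0$ along a subsequence. Since $(s_n)$ was arbitrary,
\[
d(\beta(t),\Sigma)\to0\qquad\text{as }t\to+\infty .
\]

As $\beta(0)\notin\Sigma$, the geodesic $\beta$ is not a horizontal line of $\Sigma$. So it meets each edge at most once, and no ray of $\beta$ lies in the Euclidean strip $\Sigma$. Hence $\beta$ eventually stays outside $\Sigma$, on one side of it. With the edge on that side, $\beta$ forms a flat cusp, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Choose a compact set $D\subset\tM$ with $\Gamma D=\tM$. The vectors of $\tL$ based in $D$ form a compact set. By Proposition \ref{isolated} they determine only finitely many maximal strips. So there are finitely many maximal strips modulo $\Gamma$. Each of the strips just found contributes at most two vectors of $\tL$ at a given point of $D$. Hence $\Lambda$ meets every fiber of $SM$ in a finite set, and $\nu(\Lambda)=0$.

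Let $v\in\tL$, and choose $\phi_n\in\Gamma$ with $\phi_n(\gamma_v(n))\in D$ for $n\in\mathbb N$. There are infinitely many different $\phi_n$, but only finitely many different strips $\phi_n\Sigma(v)$. So some $\phi\in\Gamma\setminus\{\mathrm{id}\}$ preserves $\Sigma(v)$. Having no fixed point, $\phi$ acts on the middle line of this Euclidean strip by a nonzero translation. It may exchange the edges, but $\phi^2$ translates every horizontal line along itself. Therefore $\gamma_v$ projects to a closed geodesic of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Since $K=0$ on $F$, each of the finitely many components of $\{K<0\}$ lies in a single component of $M\setminus F$. By Theorem \ref{A} there is no flat cusp. Theorem \ref{B} now gives the assertions about flat geodesics, the strips of width zero being the isolated closed geodesics. It also gives $\nu(\Lambda)=0$. Then $\nu(\Delta)=1$ by Proposition \ref{regular}, and the geodesic flow is ergodic by Theorem \ref{pesin}. \qed

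\end{document}
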